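\documentclass{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[text={6in,8.5in}]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\coker}{coker}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HFhat}{\widehat{HF}}
\newcommand{\HFKhat}{\widehat{HFK}}
\newcommand{\s}{\mathfrak{s}}

\title{Reducible surgeries on $L$-space knots and the grading on $\HFhat$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Hom, Lidman, and Zufelt that a hyperbolic $L$-space knot of genus $g$ has no reducing slope other than possibly $2g-1$. The proof uses only the hat version of Heegaard Floer homology and treats positive and negative slopes together. It rests on the fact that the odd part of $\HFhat$ of the surgered manifold is graded by a quadratic function which does not depend on the knot.
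\end{abstract}

\section{Introduction}\label{sec:introduction}

Let $K\subset S^3$ be a non-trivial knot of genus $g$, and write $S^3_p(K)$ for the manifold obtained by Dehn surgery on $K$ with slope $p$. We call $p$ a \emph{reducing slope} if $S^3_p(K)$ is \emph{reducible}, meaning that some embedded 2-sphere in it bounds no ball. Cables, among which we count the torus knots, have such a slope: surgery along the boundary slope of the cabling annulus splits off a lens space. No other examples are expected.

\begin{conjecture}[Cabling Conjecture, Gonz\'alez-Acu\~na -- Short \cite{GAS}]
Every reducible surgery on a non-trivial knot in $S^3$ is surgery on a cable along the slope of its cabling annulus.
\end{conjecture}

Moser \cite{Moser} settled the case of torus knots and Scharlemann \cite{Sch} that of satellites, which leaves the hyperbolic knots. Several general restrictions on a reducing slope $p$ are known. It is non-zero by work of Gabai \cite{Gabai}. Gordon and Luecke proved that $p$ is an integer \cite[Theorem 1]{GL87} and that $S^3_p(K)$ has a non-trivial lens space as a connected summand \cite[Theorem 3]{GL89}. If $K$ is not a cable, then Matignon and Sayari \cite{MS} bound $|p|$ from above, giving
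\begin{equation}\label{eq:bound}
2\leq |p|\leq 2g-1.
\end{equation}

Further restrictions come from Heegaard Floer homology \cite{OSclosed}, which we take with coefficients in $\F=\Z/2\Z$. For a rational homology sphere $Y$ and a Spin$^c$ structure $\s$, it provides a finite-dimensional, relatively $\Z$-graded vector space $\HFhat(Y,\s)$. If each of these has dimension one, as happens for lens spaces, then $Y$ is an \emph{$L$-space}. An \emph{$L$-space knot} is a knot on which some surgery of positive slope is an $L$-space. Connected sums are governed by the K\"unneth formula \cite[Theorem 1.5]{OSprop}, an isomorphism of relatively graded vector spaces
\begin{equation}\label{eq:kunneth}
\HFhat(Y_1\# Y_2,\s_1\#\s_2)\cong \HFhat(Y_1,\s_1)\otimes\HFhat(Y_2,\s_2).
\end{equation}
Hom, Lidman, and Zufelt observed that a lens space summand therefore makes Floer homology periodic in the Spin$^c$ structure. By playing this against the mapping cone formula of \cite{OSinteger}, they obtained the following result, which it is our purpose to reprove.

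\begin{theorem}[{Hom--Lidman--Zufelt \cite[Theorem 1.3]{HLZ}}]\label{thm:main}
Suppose that $K$ is an $L$-space knot of genus $g$ which is hyperbolic, or more generally is non-trivial and not a cable. If $S^3_p(K)$ is reducible, then $p=2g-1$.
\end{theorem}

We deduce it from a statement about $\HFhat$ alone. Here $[s]$ is the Spin$^c$ structure on $S^3_p(K)$ labeled by $s\in\Z/p\Z$; see Section~\ref{sec:prelim}.

\begin{theorem}\label{thm:aperiodic}
Let $K$ be an $L$-space knot of genus $g\geq 1$, and let $p<2g-1$ be a non-zero integer. If $r$ is an integer such that
\[
\HFhat(S^3_p(K),[s])\cong\HFhat(S^3_p(K),[s+r])
\]
as relatively graded vector spaces for all $s$, then $p$ divides $r$.
\end{theorem}

The proof in \cite{HLZ} has two parts. The first counts dimensions in $\HFhat$ to show that $p\mid 2g-1$. The second and much longer part computes $HF^+$ as a graded $\F[U]$-module in terms of the knot invariants $V_s$ and $H_s$. It then distinguishes $[0]$ from a translate of $[0]$ by the gradings of the reduced homology, with separate arguments for $p>0$, for $1-2g<p<0$, and for $p=1-2g$.

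We keep the periodicity idea, the divisibility step, and the plan of singling out $[0]$, all of which are due to \cite{HLZ}. What is new is the replacement for the second part. One of the two parity classes of $\HFhat(S^3_p(K),[s])$ has a basis indexed by the integers $t\equiv s\pmod p$ with $p-g<t<g$, and the basis element with index $t$ lies in degree $t(t-p)/p$. Two of these degrees coincide only when the indices add up to $p$, and for odd $p$ this forces $s\equiv0$. Thus we need neither $HF^+$, nor the invariants $V_s$ and $H_s$, nor separate arguments for the three ranges of slopes.

Two other works are closely related. DeYeso \cite{DeY} applies the periodicity of relatively graded $\HFhat$ to thin knots, computing the gradings with immersed curves. Lidman and Sivek \cite{LS} use Stein fillings to show that, when the maximal Thurston--Bennequin number $\overline{tb}(K)$ is non-negative, no slope below it is reducing. This recovers Theorem~\ref{thm:main} for negative slopes, and would recover all of it given their conjecture that $L$-space knots have $\overline{tb}=2g-1$. No result of \cite{HLZ}, \cite{DeY}, or \cite{LS} is assumed in our proofs.

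\section{Preliminaries on Heegaard Floer homology}\label{sec:prelim}

Fix a knot $K\subset S^3$ of genus $g\geq1$ and an integer $p\neq0$. All congruences are modulo $p$. An isomorphism of relatively graded vector spaces is a linear isomorphism which shifts all degrees by the same amount.

\subsection{The mapping cone formula and its grading}

Let $C=CFK^\infty(K)$ be the knot Floer complex \cite{OSknots, Ras}, with its two filtrations $i$ and $j$ and its Maslov grading. The variable $U$ lowers $i$ and $j$ by one and the Maslov grading by two. For $t\in\Z$, consider the subquotient complexes
\[
A_t=C\{\max(i,j-t)=0\},\qquad B_t=C\{i=0\}.
\]
The homology of $B_t$ is $\HFhat(S^3)\cong\F$, in Maslov grading zero. Let $v_t\colon A_t\to B_t$ be the composition of a projection and an inclusion,
\begin{equation}\label{eq:v}
A_t\longrightarrow C\{i=0,\ j\leq t\}\longrightarrow C\{i=0\}.
\end{equation}
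Let $h_t\colon A_t\to B_{t+p}$ be the analogous map $A_t\to C\{j=t\}$, followed by $U^t\colon C\{j=t\}\to C\{j=0\}$ and then by a grading-preserving homotopy equivalence $C\{j=0\}\to C\{i=0\}$. For $s\in\Z/p\Z$, define
\[
D_s\colon\bigoplus_{t\equiv s}A_t\longrightarrow\bigoplus_{t\equiv s}B_t,
\qquad D_s|_{A_t}=v_t+h_t.
\]

The map $v_t$ preserves the Maslov grading, while $h_t$ lowers it by $2t$. To grade the mapping cone of $D_s$, set
\begin{equation}\label{eq:beta}
\beta(t)=\frac{t(t-p)}{p},\qquad\text{so that}\qquad \beta(t+p)=\beta(t)+2t.
\end{equation}
Raise the Maslov grading on $B_t$ by $\beta(t)$, and that on $A_t$ by $\beta(t)+1$. By \eqref{eq:beta}, both $v_t$ and $h_t$ now have degree $-1$. Up to an overall shift for each $s$, this is the grading on the cone used by Ozsv\'ath and Szab\'o. We need the hat version of their surgery formula.

\begin{theorem}[{Ozsv\'ath--Szab\'o \cite[Subsection 2.4 and Section 4]{OSinteger}}]\label{thm:cone}
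There is an affine identification $s\mapsto[s]$ of $\Z/p\Z$ with the set of Spin$^c$ structures on $S^3_p(K)$ such that, as relatively graded vector spaces,
\[
\HFhat(S^3_p(K),[s])\cong H_*(\mathrm{Cone}(D_s)).
\]
\end{theorem}

Here \emph{affine} means that $[s+1]-[s]$ is a generator of $H^2(S^3_p(K);\Z)$ independent of $s$.

\subsection{The maps in the cone}

Recall that $g$ is the largest Alexander grading in which $\HFKhat(K)$ is non-zero \cite[Theorem 1.2]{OSgenus}. Recall also that $\tau(K)$ is the least $t$ for which the inclusion in \eqref{eq:v} is non-zero on homology. The $L$-space hypothesis enters only through the following standard facts.

\begin{theorem}[Ozsv\'ath--Szab\'o \cite{OSlens, OSrational}]\label{thm:lspace}
If $K$ is an $L$-space knot of genus $g$, then $H_*(A_t)\cong\F$ for every $t\in\Z$, and $\tau(K)=g$.
\end{theorem}

The first assertion holds because all large integer surgeries on $K$ are $L$-spaces \cite[Proposition 9.6]{OSrational} and the $A_t$ compute their Floer homology \cite[Theorem 4.4]{OSknots}. The second is \cite[Theorem 1.2 and Corollary 1.6]{OSlens} together with genus detection.

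\begin{lemma}\label{lem:maps}
Let $K$ be an $L$-space knot.
\begin{enumerate}
\item The generator of $H_*(A_t)$ has even Maslov grading.
\item On homology, $v_t$ is an isomorphism for $t\geq g$ and is zero for $t<g$. Likewise, $h_t$ is an isomorphism for $t\leq -g$ and is zero for $t>-g$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each of $A_t$ and $B_t$ contains exactly one $U$-translate of each generator of $C$. Since $U$ has even degree, $\chi(A_t)=\chi(B_t)=1$. As $H_*(A_t)$ is one-dimensional, this proves (1).

For $t<g=\tau(K)$, the inclusion in \eqref{eq:v} is zero on homology, and hence so is $v_t$. For $t\geq g$, consider the kernel $C\{i<0,\,j=t\}$ and the cokernel $C\{i=0,\,j>t\}$ of $v_t$. Each is filtered by pieces whose homologies are groups $\HFKhat(K,m)$ with $m>t\geq g$. Both are therefore acyclic, and $v_t$ is an isomorphism on homology. Finally, exchanging $i$ and $j$ preserves the filtered homotopy type of $C$ \cite[Section 3.5]{OSknots}, and this symmetry shows that $h_t$ and $v_{-t}$ have the same rank on homology.
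\end{proof}

\subsection{Lens space summands}

The next lemma is the hat version of \cite[Lemma 2.6]{HLZ}; see also \cite{DeY}. We include the short proof.

\begin{lemma}\label{lem:periodic}
If $S^3_p(K)$ has a non-trivial lens space summand, then there is an integer $r\not\equiv0$ such that $\HFhat(S^3_p(K),[s])\cong\HFhat(S^3_p(K),[s+r])$ as relatively graded vector spaces for all $s$.
\end{lemma}

\begin{proof}
Write $S^3_p(K)=L\# R$, with $L$ the lens space. Since $\HFhat(L,\s_1)\cong\F$, formula \eqref{eq:kunneth} shows that the relatively graded vector space $\HFhat(L\# R,\s_1\#\s_2)$ depends only on $\s_2$. Choose a non-zero class $\alpha\in H^2(L;\Z)\subset H^2(L\# R;\Z)$. Adding $\alpha$ to a Spin$^c$ structure does not change $\s_2$. As the labeling is affine, adding $\alpha$ takes $[s]$ to $[s+r]$ for a fixed $r\not\equiv0$.
\end{proof}

\section{Surgeries on $L$-space knots}\label{sec:lspace}

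In this section $K$ is an $L$-space knot of genus $g\geq1$, and $p<2g-1$ is a non-zero integer of either sign. Let
\[
I=\{t\in\Z\mid p-g<t<g\}.
\]
This set consists of $2g-1-p>0$ consecutive integers, and it is preserved by $t\mapsto p-t$.

\subsection{The odd part of $\HFhat$}

A relatively $\Z$-graded vector space is the direct sum of two \emph{parity classes}, where two homogeneous elements lie in the same class if their degrees differ by an even integer. We describe one of these classes explicitly.

\begin{proposition}\label{prop:odd}
There are subspaces $O_s\subset\HFhat(S^3_p(K),[s])$, for $s\in\Z/p\Z$, with the following properties.
\begin{enumerate}
\item $O_s$ has a basis $\{b_t\mid t\in I,\ t\equiv s\}$, where $b_t$ is homogeneous of degree $\beta(t)$ up to a shift depending only on $s$.
\item Every isomorphism $\HFhat(S^3_p(K),[s])\to\HFhat(S^3_p(K),[s'])$ of relatively graded vector spaces carries $O_s$ onto $O_{s'}$.
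\end{enumerate}
\end{proposition}

\begin{proof}
Let $a_t$ and $b_t$ generate $H_*(A_t)$ and $H_*(B_t)$, and let $D_*$ be the map on homology induced by $D_s$. Since we work over a field, Theorem~\ref{thm:cone} and the exact sequence of a mapping cone give a relatively graded isomorphism
\[
\HFhat(S^3_p(K),[s])\cong\ker D_*\oplus\coker D_*.
\]
By Lemma~\ref{lem:maps}(2),
\[
D_*(a_t)=\begin{cases}
b_t&\text{if } t\geq g,\\
0&\text{if } -g<t<g,\\
b_{t+p}&\text{if } t\leq -g.
\end{cases}
\]
The first line produces the $b_u$ with $u\geq g$ and the last produces those with $u\leq p-g$. These ranges are disjoint because $p<2g$. Hence $\ker D_*$ has as a basis the $a_t$ with $t\equiv s$ and $-g<t<g$, and $\coker D_*$ has as a basis the $b_t$ with $t\equiv s$ and $t\in I$. Taking $O_s=\coker D_*$ gives (1).

By \eqref{eq:beta}, the numbers $\beta(t)$ with $t\equiv s$ differ from one another by even integers. By Lemma~\ref{lem:maps}(1), the degree of $a_t$ in the cone differs from $\beta(t)$ by an odd integer. So $\ker D_*$ and $O_s$ are the two parity classes. The ranges $-g<t<g$ and $p-g<t<g$ differ by $|p|$ consecutive integers, exactly one of which is congruent to $s$. Therefore
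\[
\dim\ker D_*-\dim O_s=p/|p|.
\]
Thus, for every $s$, the subspace $O_s$ is the parity class of smaller dimension if $p>0$, and that of larger dimension if $p<0$. This description is preserved by isomorphisms, which proves (2).
\end{proof}

\subsection{Proofs of Theorems \ref{thm:aperiodic} and \ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:aperiodic}]
Suppose that $r\not\equiv0$. By Proposition~\ref{prop:odd}(2), $O_s\cong O_{s+r}$ as relatively graded vector spaces for all $s$.

We first compare dimensions. Let $\zeta$ be a primitive $|p|$th root of unity, so that $\zeta^r\neq1$. The sum
\[
\sum_{s\in\Z/p\Z}(\dim O_s)\,\zeta^s=\sum_{t\in I}\zeta^t=\zeta^{p-g+1}\cdot\frac{\zeta^{2g-1-p}-1}{\zeta-1}
\]
is unchanged by multiplication by $\zeta^r$, so it vanishes. Hence $p$ divides $|I|=2g-1-p$. It follows that $p$ is odd, and that $I$ contains a multiple $t$ of $p$.

We now compare gradings. Note that for any integers $u$ and $w$,
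\begin{equation}\label{eq:difference}
\beta(u)-\beta(w)=\frac{(u-w)(u+w-p)}{p}.
\end{equation}
The integer $p-t$ is also a multiple of $p$ in $I$, and it differs from $t$ because $p$ is odd. By \eqref{eq:difference}, $b_t$ and $b_{p-t}$ are distinct basis elements of $O_0$ of the same degree. Since $O_0\cong O_r$, two distinct basis elements $b_u$ and $b_w$ of $O_r$ must also have the same degree. Then \eqref{eq:difference} gives $u+w=p$. As $u\equiv w\equiv r$, we get $2r\equiv0$. Since $p$ is odd, this means that $r\equiv0$, a contradiction.
\end{proof}

\begin{remark}
Dimensions alone would not suffice. For $-3$-surgery on the torus knot $T_{2,5}$ we have $I=\{-4,\dots,1\}$, and $\HFhat$ has dimension three in each Spin$^c$ structure. However, the basis elements $b_{-3}$ and $b_0$ of $O_0$ have equal degrees, while the degrees of the basis elements $b_{-2}$ and $b_1$ of $O_1$ differ by two.
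\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $p$ be a reducing slope for $K$. By \cite{Gabai, GL87, GL89}, $p$ is a non-zero integer and $S^3_p(K)$ has a non-trivial lens space summand. Lemma~\ref{lem:periodic} then provides a period $r$ which is not divisible by $p$, so Theorem~\ref{thm:aperiodic} forces $p\geq2g-1$. Since $K$ is not a cable, \eqref{eq:bound} gives $p\leq 2g-1$.
\end{proof}

\begin{thebibliography}{GAS86}

\bibitem[DeY25]{DeY}
R.~DeYeso III, \emph{Thin knots and the cabling conjecture}, Algebr. Geom. Topol. \textbf{25} (2025), 4547--4583.

\bibitem[Gab87]{Gabai}
D.~Gabai, \emph{Foliations and the topology of 3-manifolds. III}, J. Differential Geom. \textbf{26} (1987), 479--536.

\bibitem[GAS86]{GAS}
F.~Gonz\'alez-Acu\~na and H.~Short, \emph{Knot surgery and primeness}, Math. Proc. Cambridge Philos. Soc. \textbf{99} (1986), 89--102.

\bibitem[GL87]{GL87}
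C.~McA. Gordon and J.~Luecke, \emph{Only integral Dehn surgeries can yield reducible manifolds}, Math. Proc. Cambridge Philos. Soc. \textbf{102} (1987), 97--101.

\bibitem[GL89]{GL89}
C.~McA. Gordon and J.~Luecke, \emph{Knots are determined by their complements}, J. Amer. Math. Soc. \textbf{2} (1989), 371--415.

\bibitem[HLZ15]{HLZ}
J.~Hom, T.~Lidman, and N.~Zufelt, \emph{Reducible surgeries and Heegaard Floer homology}, Math. Res. Lett. \textbf{22} (2015), 763--788; arXiv:1307.5317.

\bibitem[LS16]{LS}
T.~Lidman and S.~Sivek, \emph{Contact structures and reducible surgeries}, Compos. Math. \textbf{152} (2016), 152--186.

\bibitem[MS03]{MS}
D.~Matignon and N.~Sayari, \emph{Longitudinal slope and Dehn fillings}, Hiroshima Math. J. \textbf{33} (2003), 127--136.

\bibitem[Mos71]{Moser}
L.~Moser, \emph{Elementary surgery along a torus knot}, Pacific J. Math. \textbf{38} (1971), 737--745.

\bibitem[OS04a]{OSgenus}
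P.~Ozsv\'ath and Z.~Szab\'o, \emph{Holomorphic disks and genus bounds}, Geom. Topol. \textbf{8} (2004), 311--334.

\bibitem[OS04b]{OSknots}
P.~Ozsv\'ath and Z.~Szab\'o, \emph{Holomorphic disks and knot invariants}, Adv. Math. \textbf{186} (2004), 58--116.

\bibitem[OS04c]{OSprop}
P.~Ozsv\'ath and Z.~Szab\'o, \emph{Holomorphic disks and three-manifold invariants: properties and applications}, Ann. of Math. (2) \textbf{159} (2004), 1159--1245.

\bibitem[OS04d]{OSclosed}
P.~Ozsv\'ath and Z.~Szab\'o, \emph{Holomorphic disks and topological invariants for closed three-manifolds}, Ann. of Math. (2) \textbf{159} (2004), 1027--1158.

\bibitem[OS05]{OSlens}
P.~Ozsv\'ath and Z.~Szab\'o, \emph{On knot Floer homology and lens space surgeries}, Topology \textbf{44} (2005), 1281--1300.

\bibitem[OS08]{OSinteger}
P.~Ozsv\'ath and Z.~Szab\'o, \emph{Knot Floer homology and integer surgeries}, Algebr. Geom. Topol. \textbf{8} (2008), 101--153.

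\bibitem[OS11]{OSrational}
P.~Ozsv\'ath and Z.~Szab\'o, \emph{Knot Floer homology and rational surgeries}, Algebr. Geom. Topol. \textbf{11} (2011), 1--68.

\bibitem[Ras03]{Ras}
J.~Rasmussen, \emph{Floer homology and knot complements}, Ph.D. thesis, Harvard University, 2003; arXiv:math/0306378.

\bibitem[Sch90]{Sch}
M.~Scharlemann, \emph{Producing reducible 3-manifolds by surgery on a knot}, Topology \textbf{29} (1990), 481--500.

\end{thebibliography}

\end{document}
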